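# A short proof of the sharp bound for the Hilbert transform along lacunary directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Plinio and Parissis proved that the maximal Hilbert transform along $N$ directions from a lacunary set of finite order has norm comparable to $\sqrt{\log N}$ on $L^p(\mathbb R^2)$, for $1<p<\infty$. We give a short proof of both inequalities. One integration by parts replaces the Chang–Wilson–Wolff inequality. A three-term identity between one-dimensional operators replaces the cone multipliers. The lower bound comes from a binary search and the Riemann–Lebesgue lemma.

## 1. Introduction

For a finite set $\Theta\subset S^1$ let
$$H_\Theta f(z)=\max_{v\in\Theta}\Big|\,\mathrm{p.v.}\!\int_{\mathbb R}f(z+tv)\,\frac{dt}{t}\Big|.$$
Fix $0<\lambda<1$. A set is *$D$-lacunary* if it is the last member of a chain of closed null sets $\Theta_0,\dots,\Theta_D\subset S^1$ in which $\Theta_0$ is a point and
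$$\operatorname{dist}(v,v')\ge(\lambda^{-1}-1)\operatorname{dist}(v,\Theta_d)\quad\text{for distinct }v,v'\in\Theta_{d+1}.\tag{1}$$
As in [DP1], we also allow $\Theta_1$ to be a union of two sequences whose distances to $\Theta_0$ shrink by at least the factor $\lambda$ at each step.

**Theorem** ([DP1, Theorem 1]). *Let $\Theta$ consist of $N\ge2$ directions from a $D$-lacunary set, and let $1<p<\infty$. Then*
$$c_p\sqrt{\log N}\le\|H_\Theta\|_{L^p\to L^p}\le C_{p,D,\lambda}\sqrt{\log N}.$$

We prove the lower bound for an arbitrary set of $N$ directions. The separate theorem on vector fields in [DP1] is not treated here.

### Earlier proofs

The upper bound is due to Demeter and Di Plinio [DD] for $D=1$, and to Di Plinio and Parissis [DP1] in general. The proof in [DP1] uses:

- the Chang–Wilson–Wolff inequality [CWW], transferred from martingales to multipliers as in [GHS];
- two theorems of Sjögren and Sjölin [SS], on maximal averages and on cone projections;
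- the case $D=1$ and a single-annulus lemma from [DD];
- a directional Fefferman–Stein inequality and a two-parameter Khintchine argument.

The later proofs [DP2, ADP] also cover higher dimensions. They use wedge or cone multipliers, together with weighted forms of the Chang–Wilson–Wolff inequality and of the lacunary maximal theorem. The 2026 survey [DP3] cites these three papers for the result, and I know of no other proof for all $p$.

The lower bound is due to Karagulyan [Ka] for $p=2$. It is quoted in [DP1] and extended there by interpolation. Łaba, Marinelli and Pramanik [LMP] proved it for all $p$ and all direction sets, using a combinatorial expansion of even moments.

### What is new

The contribution is the proof, which has three short parts.

1. **Adding frequency bands costs $\sqrt{\log N}$** (§3). This follows from the Hessian of $\|\cdot\|_{\ell^r}^2$, with $r\approx\log N$, and one integration by parts. No martingales or good-$\lambda$ inequalities are needed.
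2. **One band costs a constant** (§4). This follows by iterating identity (7). It needs no cone projections, no two-dimensional kernel estimates and no separate case $D=1$.
3. **The lower bound** (§6) is verified directly for all $p$. It needs no frequency truncation, rearrangement lemma, moment expansion or interpolation.

Apart from standard facts on the real line, the only input is the maximal theorem of [SS], which [DP1] also quotes. The appendix reproves it by the same induction, so no result about directional operators has to be assumed.

Several ideas are borrowed. The plan of treating one frequency scale at a time comes from [De, DD, GHS]. Directional weights and extrapolation were applied to this problem in [DP2]. Lemma 1 is an instance of the principle that uniformly smooth spaces satisfy a one-sided Littlewood–Paley inequality; see [MTX]. Its telescoping proof resembles Meyer's paralinearization. The test function in §6 is a simplified form of Karagulyan's, which builds on an idea of Nikishin and Ul'yanov.

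## 2. Notation and quoted facts

Cut the circle into four arcs and rotate each one. We may then assume that the directions of $\Theta$ are those of the vectors $v_a=(1,a)$, where $a$ ranges over a nonempty set $A\subset[-1,1]$ of at most $N$ slopes. Put $v_\infty=(0,1)$. For a frequency $(\xi,\eta)$ write
$$\xi_a=\xi+a\eta,\qquad \xi_\infty=\eta.$$

Fix a smooth, even, real function $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. For $a\in A\cup\{\infty\}$, let $T_a$ and $P^a_n$ be the Fourier multipliers with symbols $\operatorname{sgn}\xi_a$ and $\chi(2^{-n}\xi_a)$. Let $M_a$ be the centred Hardy–Littlewood maximal operator along $v_a$. Set
$$Q^a_n=P^a_{n+3}-P^a_{n-3},\qquad S_k=P^\infty_k-P^\infty_{k-1}.$$
Each of these is a one-dimensional operator acting on a family of parallel lines. The symbol of $Q_n^a$ equals $1$ where $2^{n-2}\le|\xi_a|\le2^{n+3}$, and
$$|f|+|P^a_nf|\lesssim M_af\quad\text{a.e.}\tag{2}$$

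For a set $B$ of slopes write $T_Bf=\max_{a\in B}|T_af|$ and $M_Bf=\max_{a\in B}M_af$. Thus $H_\Theta=\pi T_A$.

A function in $L^2$ *lies in band $k$* if its Fourier transform is supported in $\{2^{k-1}\le|\eta|\le2^{k+1}\}$. For $f\in L^2$, the function $S_kf$ lies in band $k$, and $f=\sum_kS_kf$ in $L^2$.

Recall that $[w]_{A_2}=\sup_I|I|^{-2}\int_Iw\int_Iw^{-1}$ for a weight on $\mathbb R$. We use the following facts.

**(A) Muckenhoupt's theorem** [Du, Ch. 7]. The Hardy–Littlewood maximal operator is bounded on $L^2(\mathbb R,w)$, with a bound depending only on $[w]_{A_2}$.

**(B) The Calderón–Zygmund theorem** [RRT, HH]. Let $Y,Z$ be Banach spaces and let $U:L^2(\mathbb R;Y)\to L^2(\mathbb R;Z)$ have norm at most $\beta$. Suppose that $Uf=\mathcal K*f$ off the support of $f$, where $\|\mathcal K(t)\|\le\beta/|t|$ and $\|\mathcal K'(t)\|\le\beta/t^2$. Then $U$ maps $L^2(w;Y)$ to $L^2(w;Z)$ with norm at most $C\beta$. The constant $C$ depends only on $[w]_{A_2}$, and not on $Y$ or $Z$.

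**(C) The lacunary maximal theorem** [NSW, SS]. For $1<q<\infty$, the operator $\mathcal M=M_{A\cup\{\infty\}}$ is bounded on $L^q(\mathbb R^2)$, with a bound depending only on $q,D,\lambda$.

Call a weight $w$ on $\mathbb R^2$ *$L$-admissible* if, for each $a\in A\cup\{\infty\}$, its restriction to almost every line parallel to $v_a$ has $A_2$ constant at most $L$. Until §5 we fix such a weight and write $\|f\|_w^2=\int|f|^2w$. Functions belong to $L^2\cap L^2(w)$, and implicit constants depend only on $L,D,\lambda$.

If $\psi$ is a Schwartz function and $\psi_k(t)=2^k\psi(2^kt)$, then
$$\sum_k|\psi_k(t)|\lesssim|t|^{-1},\qquad\sum_k|\psi_k'(t)|\lesssim t^{-2}.\tag{3}$$
So (A) and (B), applied line by line with $Z=\mathbb C$ or $\ell^2$, give the usual weighted estimates: for $u\in A\cup\{\infty\}$,
$$\|M_uf\|_w^2+\|T_uf\|_w^2+\sum_n\|Q^u_nf\|_w^2+\sum_k\|S_kf\|_w^2\lesssim\|f\|_w^2.\tag{4}$$

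## 3. Adding the bands

Write $|\cdot|_\infty$ for the maximum norm on $\mathbb C^N$.

**Lemma 1.** *Let $G_k:\mathbb R^2\to\mathbb C^N$ lie in band $k$, and let $G=\sum_kG_k$ converge in $L^2$. Then*
$$\int|G|_\infty^2\,w\lesssim\log(2N)\sum_k\int|G_k|_\infty^2\,w.$$

*Proof.* Let $r=2+\log(2N)$, and let $X$ be $\mathbb C^N=\mathbb R^{2N}$ with the real $\ell^r$ norm. This norm is equivalent to $|\cdot|_\infty$ with absolute constants.

The function $\Phi(x)=|x|_X^2$ is convex and $C^1$. For $x\ne0$, differentiating twice, dropping a nonpositive term and using Hölder's inequality gives
$$0\le\Phi''(x)(h,h)\le2(r-1)|x|_X^{2-r}\sum_i|x_i|^{r-2}h_i^2\le2r|h|_X^2.$$
The Cauchy–Schwarz inequality for this form, integrated along a segment, yields
$$|(\nabla\Phi(x)-\nabla\Phi(x'))\cdot h|\le2r\,|x-x'|_X\,|h|_X.\tag{5}$$

Let $\psi_k=2^k\psi(2^k\cdot)$ be the one-dimensional kernel of $Q_k^\infty$. It is real and has mean zero, so $\psi=\rho'$ for a Schwartz function $\rho$. We claim that for finitely many $g_k\in C_c^\infty(\mathbb R;X)$, with norms in unweighted $L^2(\mathbb R;X)$,
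$$\Big\|\sum_k\psi_k*g_k\Big\|^2\lesssim r\sum_k\|g_k\|^2.\tag{6}$$

Put $F_k=\sum_{j\le k}\psi_j*g_j$ and $\Gamma_k=\rho(2^k\cdot)*g_k$, so that $F_k-F_{k-1}=\Gamma_k'$. Young's inequality gives
$$\|\Gamma_k\|\lesssim2^{-k}\|g_k\|,\qquad \|F_k'\|\lesssim\sum_{j\le k}2^j\|g_j\|.$$
Use convexity, then integrate by parts and apply (5):
$$\int\big(\Phi(F_k)-\Phi(F_{k-1})\big)\le\int\nabla\Phi(F_k)\cdot\Gamma_k'\le2r\|F_k'\|\,\|\Gamma_k\|\lesssim r\sum_{j\le k}2^{j-k}\|g_j\|\,\|g_k\|.$$
Summing over $k$ proves (6).

By (6) and (3), fact (B) applies to the map $(g_k)\mapsto\sum_k\psi_k*g_k$, with $Y=\ell^2(X)$, $Z=X$ and $\beta\lesssim\sqrt r$. Hence (6) also holds with any $A_2$ weight. Since $Q_k^\infty G_k=G_k$, applying it on almost every vertical line proves the lemma for finite sums. Fatou's lemma along a subsequence gives the general case. ∎

## 4. One band

We first record what lacunarity provides. Let $E_d$ be the set of $a\in[-1,1]$ for which the direction of $v_a$ lies in $\Theta_d$. Call a nonempty set $B\subset A$ *$d$-free* if the open interval $(\min B,\max B)$ contains no point of $E_d$. Then $A$ is a union of at most two $0$-free sets, and a $D$-free set has at most two points.

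Write $\partial B=\{\min B,\max B\}$, and assign every other point of $B$ to a nearest $u\in\partial B$. For $l\in\mathbb Z$, let $B_{u,l}$ be the set of points $a$ assigned to $u$ with $2^l<|a-u|\le2^{l+1}$.

**Observation.** *If $B$ is $d$-free and $d<D$, then each $B_{u,l}$ is a union of $O_\lambda(1)$ sets that are $(d+1)$-free.*

Indeed, the convex hull of $B_{u,l}$ has length at most $2^l$ and distance at least $2^l$ from $\partial B$. Since $\frac12\le\arctan'\le1$ on $[-1,1]$, the corresponding arc has length at most $2^l$ and distance at least $2^{l-1}$ from $\Theta_d$. By (1), or by the alternative condition on $\Theta_1$, this arc contains $O_\lambda(1)$ points of $\Theta_{d+1}$. Cut it at these points.

**Lemma 2.** *If $f$ lies in band $k$, then $\|T_Af\|_w\lesssim\|f\|_w$, uniformly in $k$.*

*Proof.* Let $a,u\in A$ satisfy $2^l<|a-u|\le2^{l+1}$, and put $n=k+l$. On the band,
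$$\xi_a=\xi_u+(a-u)\eta,\qquad 2^{n-1}<|(a-u)\eta|\le2^{n+2}.$$
So $\xi_a$ has the sign of $\xi_u$ where $|\xi_u|\ge2^{n+3}$, and the sign of $(a-u)\eta$ where $|\xi_u|\le2^{n-2}$. The decomposition $I=(I-P^u_{n+3})+P^u_{n-3}+Q^u_n$ therefore gives
$$T_af=(I-P^u_{n+3})T_uf+\operatorname{sgn}(a-u)\,P^u_{n-3}T_\infty f+T_aQ^u_nf.\tag{7}$$
By (2), for every nonempty $B\subset A$,
$$T_Bf\lesssim\sum_{u\in\partial B}\Big(M_uT_uf+M_uT_\infty f+\sup_lT_{B_{u,l}}Q^u_{k+l}f\Big).$$
Bound the supremum by a square sum and use (4):
$$\|T_Bf\|_w^2\lesssim\|f\|_w^2+\sum_{u\in\partial B}\sum_l\|T_{B_{u,l}}Q^u_{k+l}f\|_w^2.\tag{8}$$

We prove $\|T_Bf\|_w\lesssim\|f\|_w$ for $d$-free sets $B$ by downward induction on $d$. For $d=D$ the set has at most two points, and (4) suffices.

Let $d<D$. The functions $Q^u_{k+l}f$ still lie in band $k$. By the Observation, the induction hypothesis and (4), the double sum in (8) is
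$$\lesssim\sum_{u\in\partial B}\sum_l\|Q^u_{k+l}f\|_w^2\lesssim\|f\|_w^2.$$
This closes the induction, and the case $d=0$ gives the lemma. ∎

## 5. The upper bound

Apply Lemma 1 to $G_k=(T_aS_kf)_{a\in A}$, then Lemma 2, then (4):
$$\|T_Af\|_w^2\lesssim\log N\sum_k\|T_AS_kf\|_w^2\lesssim\log N\sum_k\|S_kf\|_w^2\lesssim\log N\,\|f\|_w^2.\tag{9}$$
With $w=1$ this is the upper bound for $p=2$. For other exponents we choose the weight by Rubio de Francia's standard iteration.

**Lemma 3.** *Let $1<p<\infty$, $p\ne2$, and $q=p/|p-2|$. Suppose $\|\mathcal M\|_{L^q\to L^q}\le\Lambda$. If $f,F\in L^p$ satisfy $\|F\|_w\le C_0\|f\|_w$ for all $4\Lambda$-admissible $w$, then $\|F\|_p\le\sqrt2\,C_0\|f\|_p$.*

*Proof.* We may assume that $f$ and $F$ are nonzero. For a nonzero $h\ge0$ in $L^q$, put $W=\sum_{j\ge0}(2\Lambda)^{-j}\mathcal M^jh$. Then
$$h\le W,\qquad\|W\|_q\le2\|h\|_q,\qquad\mathcal MW\le2\Lambda W.$$
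Also $W>0$ a.e., because $M_aM_\infty h>0$ for $a\in A$. On almost every line in each of our directions, the average of $W$ over an interval is at most $4\Lambda$ times its essential infimum there. So both $W$ and $1/W$ are $4\Lambda$-admissible.

If $p>2$, take $h=|F|^{p-2}$. By Hölder's inequality,
$$\|F\|_p^p\le\int|F|^2W\le C_0^2\int|f|^2W\le2C_0^2\|f\|_p^2\|F\|_p^{p-2}.$$
If $p<2$, take $h=|f|^{2-p}$. Again by Hölder's inequality,
$$\|F\|_p^2\le\|W\|_q\int\frac{|F|^2}{W}\le2C_0^2\|f\|_p^{2-p}\int\frac{|f|^2}{W}\le2C_0^2\|f\|_p^2.\qquad∎$$

Let $f$ be a Schwartz function. Then $T_Af\in L^p$, since $A$ is finite. Fact (C), estimate (9) and Lemma 3 give
$$\|T_Af\|_p\le C_{p,D,\lambda}\sqrt{\log N}\,\|f\|_p.$$
This proves the upper bound.

## 6. The lower bound

Now let $\Theta$ be any set of $N$ directions. For $N<16$ a single Hilbert transform gives the bound. Otherwise, pass to a subset of the most populated of the four arcs, so that $\#A=2^m$ with $m\gtrsim\log N$. We construct $f$ with $\|T_Af\|_p\ge m/4$ and $\|f\|_p\lesssim_p\sqrt m$.

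For $g\in L^2$ and $b\ne a$, put $g^\tau(x,y)=e^{i\tau(y-bx)}g(x,y)$. This modulation shifts $\xi_a$ by $\tau(a-b)$. By Plancherel's theorem and dominated convergence,
$$\|T_ag^\tau-\operatorname{sgn}(a-b)\,g^\tau\|_2\to0\qquad(\tau\to+\infty).\tag{10}$$

**Construction.** Bisect $A$ repeatedly. The only block of generation $0$ is $A$. Each block $B$ of generation $n<m$ splits into its lower half $B^-$ and upper half $B^+$, which are blocks of generation $n+1$. Choose $b_B$ with $\max B^-<b_B<\min B^+$. Then $b_B\notin A$.

Let $U_A=U=[0,1]^2$. Suppose we have a partition $(U_B)$ of $U$ indexed by the blocks of generation $n$, and bounded functions $g_0,\dots,g_{n-1}$. Put
$$f_n=\sum_{j<n}g_j,\qquad g_n=\sum_B\mathbf 1_{U_B}\,e^{i\tau(y-b_Bx)},\qquad e_{n,a}=T_ag_n-\sum_B\operatorname{sgn}(a-b_B)\mathbf 1_{U_B}\,g_n.$$
Thus $|g_n|=\mathbf 1_U$. Let $s=\max(p,2)$, and choose $\tau=\tau_n$ so large that
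$$\sum_{a\in A}\|e_{n,a}\|_2\le\frac18,\qquad\int_U(\operatorname{Re}g_n)^2\ge\frac38,\qquad\Big|\int_U|f_n|^{s-2}\,\overline{f_n}\,g_n\Big|\le1.\tag{11}$$
The first condition can be met by (10). The other two can be met by the Riemann–Lebesgue lemma, using $(\operatorname{Re}g_n)^2=\frac12+\frac12\operatorname{Re}(g_n^2)$ on $U$. Define the next partition by
$$U_{B^+}=U_B\cap\{\operatorname{Re}g_n\ge0\},\qquad U_{B^-}=U_B\setminus U_{B^+}.$$
After $m$ steps, set $f=f_m=\sum_{j<m}g_j$.

**$T_Af$ is large.** Each $z\in U$ lies in $U_{\{a\}}$ for exactly one slope $a=a(z)$. If $z\in U_B$ with $B$ of generation $n<m$, then $a(z)>b_B$ exactly when $\operatorname{Re}g_n(z)\ge0$. Hence
$$T_Af(z)\ge\operatorname{Re}T_{a(z)}f(z)\ge\sum_{n<m}\Big(|\operatorname{Re}g_n(z)|-\sum_{a\in A}|e_{n,a}(z)|\Big).$$
Integrate over $U$, using $|\operatorname{Re}g_n|\ge(\operatorname{Re}g_n)^2$ and (11). This gives
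$$\|T_Af\|_p\ge\int_UT_Af\ge m/4.$$

**$f$ is small.** For complex numbers $\zeta$ and $h$ with $|h|\le1$, Taylor's formula gives
$$|\zeta+h|^s\le|\zeta|^s+s|\zeta|^{s-2}\operatorname{Re}(\bar\zeta h)+C_s(1+|\zeta|^{s-2}).$$
Let $J=\max_{n\le m}\|f_n\|_s$, so that $J\ge\|f_1\|_s=1$. Take $\zeta=f_n$ and $h=g_n$, and integrate over $U$. By (11) and Hölder's inequality,
$$\|f_{n+1}\|_s^s\le\|f_n\|_s^s+C_s'J^{s-2}.$$
Summing gives $J^s\le C_s'\,mJ^{s-2}$. Therefore $\|f\|_p\le J\lesssim_p\sqrt m$, which completes the proof of the Theorem. ∎

## Appendix. A proof of fact (C)

This is the argument of Nagel, Stein and Wainger [NSW] in the notation above. It uses Lemmas 1 and 3, whose proofs do not depend on (C).

We first show that $\|M_Af\|_w\lesssim\|f\|_w$ for admissible $w$ and $f\ge0$. Take a Schwartz function $\varphi\ge0$ with $\varphi\ge1$ on $[-1,1]$ and $\widehat\varphi$ supported in $[-1,1]$. Let $V^a_n$ have symbol $\widehat\varphi(2^{-n}\xi_a)$. Then $M_af\lesssim\sup_nV^a_nf$, and $|V^a_ng|\lesssim M_ag$ for all $g$.

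Let $a,u\in A$ satisfy $2^l<|a-u|\le2^{l+1}$. Put $j=n-l+1$ and split $f=P^\infty_jf+(I-P^\infty_j)f$.

*Low frequencies.* The kernel of $V^a_nP^\infty_j$ at the point $sv_u+tv_\infty$ is
$$2^n\varphi(2^ns)\,2^j\check\chi\big(2^j(t-(a-u)s)\big).$$
Since $2^j|a-u|\le2^{n+2}$, its modulus is $\lesssim2^n(1+2^n|s|)^{-2}\,2^j(1+2^j|t|)^{-2}$. Hence $|V^a_nP^\infty_jf|\lesssim M_uM_\infty f$.

*High frequencies.* Where the symbol of $V^a_n(I-P^\infty_j)$ is nonzero, we have $|\xi_a|\le2^{l-1}|\eta|$, and so $2^{l-1}|\eta|\le|\xi_u|\le2^{l+2}|\eta|$. There the operator $R^u_l=\sum_kQ^u_{k+l}S_k$ has symbol $1$. So in this term we may replace $f$ by $R^u_lf$.

Together these give
$$M_af\lesssim M_uM_\infty f+M_a(M_\infty R^u_lf).$$
By (4) and Lemma 1 with $N=1$,
$$\sum_l\|M_\infty R^u_lf\|_w^2\lesssim\sum_{k,l}\|Q^u_{k+l}S_kf\|_w^2\lesssim\|f\|_w^2.$$
Thus (8) holds with $M$ in place of $T$ and $M_\infty R^u_lf$ in place of $Q^u_{k+l}f$, with no band restriction. The same induction gives $\|\mathcal Mf\|_w\lesssim\|f\|_w$.

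Taking $w=1$ bounds $\mathcal M$ on $L^2$. By Lemma 3 with $F=\mathcal Mf$, a bound on $L^q$ implies a bound on $L^p$ for $1/p=(1+1/q)/2$. This reaches $1/p=\frac34,\frac78,\dots$, with constants depending only on $p,D,\lambda$. Interpolation with the trivial $L^\infty$ bound proves (C). ∎
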